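\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}
\def\eps{\varepsilon}
\def\bH{\mathbf H}\def\bV{\mathbf V}
\def\bp{\mathbf p}\def\bq{\mathbf q}\def\bt{\mathbf t}
\def\cU{\mathcal U}\def\cS{\mathcal S}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cW{\mathcal W}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cL{\mathcal L}
\def\cT{\mathcal T}\def\cD{\mathcal D}\def\cJ{\mathcal J}
\def\cV{\mathcal V}\def\cC{\mathcal C}
\def\Uad{\mathcal U_{\mathrm{ad}}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{The sharp regularity of boundary controls for a simplified
Ericksen--Leslie system in $2D$}
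\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how rough the Dirichlet datum of the director may be in the
optimal control of the two dimensional simplified Ericksen--Leslie system with
Ginzburg--Landau potential. For controls in $W^{s,s/2}_p$, the control-to-state
operator with values in $C([0,T];L^2)$ is continuous if and only if it is real
analytic. This happens exactly when $s>\frac12$, $sp\ge3$ and, in case $p>4$,
$s>\frac14+\frac2p$. In this range, which includes states of infinite energy,
we prove the existence of optimal controls and first-order optimality
conditions for arbitrary square integrable targets. At $s=\frac12$,
oscillating controls that tend to zero make the fluid slip along the wall.
Consequently, the problem with pointwise bounds alone may have no solution.
We also treat a class of controls that are only bounded and measurable in
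space.
\medskip

\noindent\textbf{Keywords}: Optimal boundary control, nematic liquid crystal
flow, rough Dirichlet data, ill-posedness, steady streaming.\\
\textbf{AMS Subject Classification}: 49J20, 49K20, 35Q35, 76A15.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary
$\Gamma$, let $0<T<\infty$, and put $Q=\Omega\times(0,T)$,
$\Sigma=\Gamma\times(0,T)$. We study the nematic liquid crystal flow
\begin{align}
&\p_tv+v\cdot\nabla v-\Delta v+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d),
\qquad \nabla\cdot v=0 &&\text{in }Q,\label{e1}\\
&\p_td+v\cdot\nabla d=\Delta d-f(d)&&\text{in }Q,\label{e2}\\
&v=0,\quad d=h&&\text{on }\Sigma,\label{e3}\\
&v(0)=v_0,\quad d(0)=d_0&&\text{in }\Omega.\label{e4}
\end{align}
Here $v$ is the velocity, $P$ is the pressure, and the director $d$ takes
values in $\mathbb R^2$ or $\mathbb R^3$. Moreover,
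$(\nabla d\odot\nabla d)_{ij}=\p_id\cdot\p_jd$ and $f(d)=(|d|^2-1)d$. The
physical constants are normalized to one.

The model goes back to Lin \cite{Lin} and Lin and Liu \cite{LL}.
Time-dependent anchoring data $h$ were treated, in the finite energy class,
in \cite{Bo,CGM,GW}. Denote by $\bH$ and $\bV$ the closures in $L^2(\Omega)$
and $H^1(\Omega)$ of the solenoidal test fields. Our standing assumptions are:
\begin{itemize}
\item[(A1)] $\beta_1,\dots,\beta_4,\gamma\ge0$.
\item[(A2)] $v_Q\in L^2(0,T;\bH)$, $d_Q\in L^2(Q)$, $v_\Omega\in\bH$,
$d_\Omega\in L^2(\Omega)$.
\item[(A3)] $(v_0,d_0)\in\bH\times H^1(\Omega)$, and
$h_0\in H^{3/2,3/4}(\Sigma)$ is a fixed reference control with
$h_0(0)=d_0|_\Gamma$. (Such an $h_0$ exists for every $d_0$.)
\end{itemize}
The control problem is the following.
\begin{itemize}
\item[(\textbf{CP})] \emph{Among the controls $h$ in an admissible set $\Uad$,
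with states $(v,d)=\cS(h)$ given by \eqref{e1}--\eqref{e4}, minimize}
\begin{align*}
\cJ(h)={}&\frac{\beta_1}2\|v-v_Q\|_{L^2(Q)}^2
+\frac{\beta_2}2\|d-d_Q\|_{L^2(Q)}^2
+\frac{\beta_3}2\|v(T)-v_\Omega\|_{L^2(\Omega)}^2\\
&+\frac{\beta_4}2\|d(T)-d_\Omega\|_{L^2(\Omega)}^2
+\frac\gamma2\|h\|_{L^2(\Sigma)}^2.
\end{align*}
\end{itemize}

Cavaterra, Rocca and Wu \cite{CRW} introduced (\textbf{CP}). They obtained
optimal controls, the Fr\'echet differentiability of $\cS$ and first-order
conditions for $(v_0,d_0)\in\bV\times H^2(\Omega)$ and
\[
h\in L^2(0,T;H^{5/2}(\Gamma)),\qquad \p_th\in L^4(0,T;H^{1/2}(\Gamma)).
\]
They posed the problem of admitting less regular controls, and mentioned
jumps and pointwise bounds as features that matter in practice. Liu, Wang,
Zhang and Zhou \cite{LWZZ} developed the corresponding theory for the model
with $|d|=1$, with hemisphere-valued controls in $H^{5/2,5/4}(\Sigma)$. For
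that model, Roy and Takahashi \cite{RT} recently proved local controllability
by interior controls acting on the director. We know of no earlier result on
the differentiability of $\cS$ below the level of strong solutions.

We settle the regularity question for $\cS$ in the whole parabolic
Sobolev--Slobodeckij scale. For $s\ge0$ and $1<p\le\infty$ let
\[
\cU^{s,p}=\big\{\xi\in L^p(-\infty,T;W^{s,p}(\Gamma))\cap
W^{s/2,p}(-\infty,T;L^p(\Gamma)):\ \xi=0\text{ for }t<0\big\},
\]
with norm $\|\cdot\|_{s,p}$. For $p=\infty$ and $0<s<1$ this is the H\"older
class $C^{s,s/2}$. Controls are taken in $h_0+\cU^{s,p}$. The relevant
conditions are
\begin{gather}
s>\tfrac12\quad\text{and}\quad sp\ge3;\tag{R}\label{R}\\
\text{\eqref{R} holds and, if }p>4,\quad s>\tfrac14+\tfrac2p.
\tag{R$_T$}\label{RT}
\end{gather}
We prove the following.
\begin{itemize}
\item[(1)] Under \eqref{R}, the state problem is globally well posed for data
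of any size, and $\cS$ is real analytic with values in
$L^4(Q)\times C([0,T];L^2)$. Under \eqref{RT}, it is real analytic with values
in $C([0,T];\bH\times L^2)$ (Theorems \ref{wp} and \ref{analytic}).
\item[(2)] Under \eqref{RT}, or under \eqref{R} if $\beta_3=0$, optimal
controls exist and satisfy a variational inequality involving the adjoint
states (Theorems \ref{exist} and \ref{foc}).
\item[(3)] Both conditions in (1) are necessary, endpoints included, even for
the continuity of $\cS$ along smooth perturbations of $h_0$
(Theorem \ref{sharp}). If $\Uad$ is a ball of $L^2(\Sigma)$, $L^\infty(\Sigma)$
or $C^{1/2,1/4}$, then (\textbf{CP}) may have no solution
(Corollary \ref{nonex}).
\item[(4)] Arbitrary bounded discontinuities in space are admissible as soon
as the perturbation of $h_0$ has a time derivative in
$L^2(0,T;H^{-1/2}(\Gamma))$ (Theorem \ref{jump}).
\end{itemize}
In particular, the exact threshold is $s\ge\frac32$ in the Hilbert scale and
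$s>\frac12$ in the H\"older scale. In \cite{CRW}, the adjoint formulation with
terminal costs needs $v_\Omega\in\bV$ and $d_\Omega\in H^1(\Omega)$, and the
optimal director must equal $d_\Omega$ on $\Gamma$ at time $T$. These
hypotheses are absent from (2), where the boundary multiplier is an element
of $(\cU^{s,p})'$.

Let us comment on the methods. The caloric lifting of a rough control has
infinite energy, and we measure its gradient in spaces weighted by the
distance to $\Gamma$, as in the linear theory of \cite{KKW,LV}. We then
subtract the solution of a linear problem and estimate the remainder in the
energy space. This follows the idea of Calder\'on \cite{Ca} and Gallagher and
Planchon \cite{GP} for the Navier--Stokes equations. The obstruction at
$s=\frac12$ is an elastic analogue of steady streaming \cite{Ri}: a travelling
wave in the anchoring drags the fluid along the wall. To reach the endpoint we
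superpose many widely separated frequencies, a device known from Bourgain and
Pavlovi\'c \cite{BP}. We also treat the singular quadratic term as an
independent datum, as Da Prato and Debussche do in \cite{DD}.

Section \ref{sec2} contains the well-posedness theory. Sections
\ref{sec3}--\ref{sec5} deal with existence, differentiability and optimality
conditions. The counterexamples are in Section \ref{sec6}, and discontinuous
controls in Section \ref{sec7}. The linear estimates are proved in the
Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Functional settings}

We write $\rho(x)=\operatorname{dist}(x,\Gamma)$ and
$\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$. The Helmholtz projection, the Stokes
operator and the Dirichlet heat semigroup are $\mathbb P$, $A$ and
$e^{t\Delta}$. For $\mathsf x=(x,t)$ and $\mathsf x'=(x',t')$ in
$\Gamma\times(-\infty,T)$, let $D=|x-x'|+|t-t'|^{1/2}$. If $0<s<1$, then
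\begin{equation}\label{norm}
\|\xi\|_{s,p}^p\simeq\|\xi\|_{L^p(\Sigma)}^p
+\iint\frac{|\xi(\mathsf x)-\xi(\mathsf x')|^p}{D^{3+sp}}
\,d\mathsf x\,d\mathsf x',
\end{equation}
with the usual change for $p=\infty$. We use the standard anisotropic
embeddings (see \cite{Am}). For $0<\sigma<1$ and $1<r<\infty$,
\begin{equation}\label{emb}
\cU^{s,p}\hookrightarrow\cU^{\sigma,r}\quad\text{if}\quad
r\ge p,\ s-\tfrac3p\ge\sigma-\tfrac3r,\quad\text{or if}\quad r<p,\ s>\sigma.
\end{equation}
Under \eqref{R}, $\cU^{s,p}$ embeds compactly in $L^r(\Sigma)$ for every
$r<\infty$.

For scalar, vector or matrix valued functions on $Q$, set
\[
X_q=\{a:\rho^{1-4/q}a\in L^q(Q)\},\qquad
Y_\ell=\{G:\rho^{2-4/\ell}G\in L^\ell(Q)\}.
\]
Thus $X_4=L^4(Q)$, $Y_2=L^2(Q)$, and $X_q\cdot X_r\subset Y_\ell$ when
$\frac1\ell=\frac1q+\frac1r$. Fix $q\in[4,6)$ and put $X=X_4+X_q$ and
$Y=Y_2+Y_{q/2}$. These are reflexive Banach lattices. From
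$\|\,|a|^2\|_Y\le2\|a\|_X^2$ and Young's inequality we get
\begin{equation}\label{prod}
\|ab\|_Y\le2\|a\|_X\|b\|_X.
\end{equation}
By H\"older's inequality, $Y_\ell\subset L^r(Q)$ if $\ell\ge2$ and
$1\ge\frac1r>2-\frac3\ell$. Hence $Y\subset L^r(Q)$ for some $r>1$.

The solution space, the energy space and the space of liftings are
\begin{align*}
\cW&=L^4(0,T;L^4\cap\bH)\times\big[C([0,T];L^2)\cap L^4(0,T;W^{1,4}_0)\big],\\
\cE&=\big[L^2(0,T;\bV)\cap H^1(0,T;\bV')\big]\times
\big[L^2(0,T;H^2\cap H^1_0)\cap H^1(0,T;L^2)\big],\\
\cG&=\{g\in C([0,T];L^8):\nabla g\in X\}.
\end{align*}
We include the norm of $C([0,T];\bH\times H^1)$ in that of $\cE$, and let
$\cE_0$ be the subspace with zero initial values. For $y=(v,e)$ we write
$[y]=|v|+|e|+|\nabla e|$ and $y+g=(v,e+g)$. The Gagliardo--Nirenberg
inequalities, in particular $\|e\|_8^2\le C\|e\|_2\|\nabla e\|_4$, give
\begin{equation}\label{GN}
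\cE\hookrightarrow\cW,\qquad
\|[y]\|_{L^4(Q)}+\|e\|_{L^8(Q)}\le C\|y\|_\cW.
\end{equation}
For a matrix field $F$ and a vector field $R$, define
\[
\cK(F,R)(t)=(\cK_1F,\cK_2R)(t)
=\int_0^t\Big((\nabla e^{-(t-\tau)A}\mathbb P)^*F(\tau),\,
-e^{(t-\tau)\Delta}R(\tau)\Big)d\tau .
\]
Its components solve the Stokes system with force $-\nabla\cdot F$ and the heat
equation with source $-R$, with zero initial and boundary data. Finally,
$\cP\xi$ denotes the solution of the heat equation with boundary value $\xi$
and zero initial value.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lin}
\begin{itemize}
\item[(i)] $\cK$ is bounded from $L^2(Q)$ to $\cE_0$, and from $Y_\ell$ to
$\cW$ for $2\le\ell<3$.
\item[(ii)] If $2<\ell\le4$ and $0\le b<1-\frac2\ell$, then $\cK_1$ is bounded
from $Z_{\ell,b}=\{F:\rho^bF\in L^\ell(0,T;L^2)\}$ to $C([0,T];\bH)$.
\item[(iii)] For $1<r<\infty$, $\cK$ is compact from $L^r(Q)$ to
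$L^r(0,T;L^r\times W^{1,r})$.
\item[(iv)] For $4\le q<6$ and $W\in H^1(\Omega)$,
\[
\|aW\|_2\le C\|\rho^{1-4/q}a\|_q\,\|W\|_2^{2/q}\,\|W\|_{H^1}^{1-2/q}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lift}
$\cP$ is bounded from $L^{24}(\Sigma)$ to $C([0,T];L^8)$, and
$|\nabla\cP\xi|\le C\rho^{-4}\|\xi\|_{L^1(\Sigma)}$. For $0<s<1$ and
$1<p<\infty$,
\[
\|\rho^{1-s-1/p}\nabla\cP\xi\|_{L^p(Q)}\le C\|\xi\|_{s,p}.
\]
In particular, $\|\nabla\cP\xi\|_{X_p}\le C\|\xi\|_{3/p,p}$ for $3<p<\infty$.
\end{lemma}

\subsection{Well-posedness of the state problem}

Let
\[
\cN(v,d)=\big(v\otimes v+\nabla d\odot\nabla d,\ v\cdot\nabla d+f(d)\big).
\]
Suppose that $g$ solves the heat equation with data $(d_0,h)$, and that
$y_0=(e^{-tA}v_0,0)$. Then \eqref{e1}--\eqref{e4}, written for $y=(v,d-g)$,
becomes
\begin{equation}\label{mild}
y=y_0+\cK\cN(y+g).
\end{equation}
We solve this equation for arbitrary $y_0\in\cW$ and $g\in\cG$. By
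\eqref{prod} and \eqref{GN}, the map $(y,g)\mapsto\cN(y+g)$ is a continuous
polynomial from $\cW\times\cG$ to $Y$.

By a \emph{multiplier} we mean a map $M:y\mapsto(F,R)$ that is pointwise
linear in $(v,e,\nabla e)$, with coefficients in $X$. The norm of the
coefficients is denoted by $\|M\|_X$. The derivative $\cN'(y+g)$ is a
multiplier, because $|f'(d)|\le C(1+|d|^2)\in L^4(Q)$.

\begin{lemma}\label{volt}
For every multiplier $M$, the operator $I-\cK M$ is invertible on $\cW$ and on
$\cE_0$. The norms of the inverses are bounded in terms of $\|M\|_X$.
\end{lemma}

\begin{proof}
We have $|My|\le(a_1+a_2)[y]$ with $a_1\in X_4$ and $a_2\in X_q$. By
\eqref{prod}, $M$ maps $\cW$ to $Y$. By Lemma \ref{lin}(iv) and H\"older's
inequality in time, it maps $\cE$ to $L^2(Q)$. In both cases its norm is at
most $C(\|a_1\|_{X_4}+\|a_2\|_{X_q})$.

Choose $0=t_0<\dots<t_k=T$ such that the norms of $a_1$ and $a_2$ on each
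$(t_{j-1},t_j)$ are sufficiently small. The number $k$ is bounded in terms of
$\|M\|_X$. Let $\|y\|_{(j)}$ be the norm, in either space, of the restriction
of $y$ to $(0,t_j)$, with $\|y\|_{(0)}=0$. Since $\cK$ is causal,
\[
\|\cK My\|_{(j)}\le\tfrac14\|y\|_{(j)}+\Lambda\|y\|_{(j-1)},
\qquad\Lambda=1+C\|M\|_X.
\]
Hence $\cK M$ has norm at most $\frac12$ for the equivalent norm
$\max_j(4\Lambda)^{-j}\|y\|_{(j)}$.
\end{proof}

\begin{theorem}[Global solutions]\label{wp}
For every $(y_0,g)\in\cW\times\cG$, equation \eqref{mild} has a unique
solution $y\in\cW$. The map $(y_0,g)\mapsto y$ is bounded and Lipschitz
continuous on bounded sets.
\end{theorem}

\begin{proof}
\emph{Step 1. A priori bound.} Let $y=(v,e)\in\cW$ be a solution. Put
$M_gy=(\nabla g\odot\nabla e+\nabla e\odot\nabla g,\ v\cdot\nabla g)$ and
\[
y_1=(v_1,e_1)=(I-\cK M_g)^{-1}\big(y_0+\cK(\nabla g\odot\nabla g,0)\big).
\]
By Lemma \ref{volt}, $\|y_1\|_\cW$ is bounded in terms of the norms of the
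data. The remainder $z=(w,\phi)=y-y_1$ satisfies
\[
(I-\cK M_g)z=\cK\big(v\otimes v+\nabla e\odot\nabla e,\
v\cdot\nabla e+f(e+g)\big).
\]
The argument of $\cK$ lies in $L^2(Q)$, so $z\in\cE_0$ by Lemma \ref{volt}.
Substituting $y=y_1+z$, we obtain
\begin{equation}\label{rem}
\begin{split}
&\p_tw+Aw+\nabla\cdot(w\otimes w+\nabla\phi\odot\nabla\phi)=-\nabla\cdot F,\\
&\p_t\phi-\Delta\phi+w\cdot\nabla\phi+|\phi|^2\phi=-R
\end{split}
\end{equation}
in $L^2(0,T;\bV')\times L^2(Q)$. Here $G=(F,R)$ satisfies, for every
$\eps>0$,
\begin{gather*}
|G|\le Ca[z]+\eps|\phi|^3+C_\eps b,\\
a=|\nabla g|+[y_1]\in X,\qquad b=1+[y_1]^2+|e_1+g|^3\in L^2(Q).
\end{gather*}

Fix $\delta\in(0,1]$. The value $\delta=1$ suffices here, but Section
\ref{sec7} needs a small one. Set
\[
E=\tfrac12\|w\|_2^2+\tfrac12\|\nabla\phi\|_2^2+\tfrac\delta4\|\phi\|_4^4,
\qquad
\cD=\|\nabla w\|_2^2+\|\Delta\phi\|_2^2+\delta\|\phi\|_6^6,
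\]
and test \eqref{rem} with $(w,-\Delta\phi+\delta|\phi|^2\phi)$. The transport
and elastic terms cancel, since $\nabla\cdot w=0$ and
$\nabla\cdot(\nabla\phi\odot\nabla\phi)
=(\nabla\phi)^\tr\Delta\phi+\frac12\nabla|\nabla\phi|^2$. Also
$\int_\Omega|\phi|^2\phi\cdot\Delta\phi\le0$. Therefore
\begin{equation}\label{en}
E'+\cD\le\|G\|_2(2\cD)^{1/2}\le\tfrac14\cD+2\|G\|_2^2.
\end{equation}
Write $a=a_1+a_2$ with $a_1\in X_4$ and $a_2\in X_q$. Apply Lemma
\ref{lin}(iv) to $W=(w,\phi,\nabla\phi)$, for which $\|W\|_2^2\le CE$ and
$\|W\|_{H^1}^2\le C\cD$. For small $\eps$, Young's inequality gives
\[
2\|G\|_2^2\le\tfrac14\cD
+C\big(\|a_1\|_4^4+\|\rho^{1-4/q}a_2\|_q^q\big)E+C\|b\|_2^2.
\]
Since $E(0)=0$, Gronwall's lemma bounds $\sup E+\int_0^T\cD\,dt$, and hence
$\|y\|_\cW$, in terms of $\|y_0\|_\cW$ and $\|g\|_\cG$.

\emph{Step 2. Uniqueness and Lipschitz dependence.} Let $y,\tilde y$ be
solutions with data $(y_0,g)$ and $(\tilde y_0,\tilde g)$. Let $M$ be the mean
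of $\cN'$ over the segment joining $y+g$ to $\tilde y+\tilde g$. Then
\[
(I-\cK M)(y-\tilde y)=y_0-\tilde y_0+\cK M(0,g-\tilde g).
\]
Step 1 bounds $\|M\|_X$, so Lemma \ref{volt} and \eqref{prod} give the claim.

\emph{Step 3. Existence.} Consider the set of $\theta\in[0,1]$ for which
\eqref{mild} is solvable with data $(\theta y_0,\theta g)$. It contains $0$.
It is open by Lemma \ref{volt} and the implicit function theorem, and it is
closed by Step 2. Hence it contains $1$.
\end{proof}

\section{The Optimal Control Problem: Existence}\label{sec3}

\subsection{The space of controls}

\begin{lemma}\label{expo}
Under \eqref{R}, one can choose $q\in[4,6)$ so that $\cP:\cU^{s,p}\to\cG$ is
bounded. Under \eqref{RT}, there are also $\ell,b$ as in Lemma \ref{lin}(ii)
such that, with $Z=L^2(Q)+Z_{\ell,b}$,
\[
\big\||\nabla\cP\xi|^2\big\|_Z\le C\|\xi\|_{s,p}^2.
\]
\end{lemma}

\begin{proof}
If $p<6$, take $q=\max\{p,4\}$. If $p\ge6$, take $q\in[4,6)$ with $3/q<s$.
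Then $\cU^{s,p}\hookrightarrow\cU^{3/q,q}$ by \eqref{emb}, and Lemma
\ref{lift} gives the first claim. For $p\le4$ we have
$\nabla\cP\xi\in L^4(Q)$, which gives the second claim as well.

Let $p>4$, assume \eqref{RT}, and put $r=\min\{p,8\}$. Choose $\sigma$ with
$\frac14+\frac2r<\sigma<\min\{s,1\}$. By \eqref{emb} and Lemma \ref{lift},
$\rho^\alpha\nabla\cP\xi\in L^r(Q)$ with
$\alpha=1-\sigma-\frac1r<\frac34-\frac3r$. H\"older's inequality in $x$ gives
$\rho^\theta\nabla\cP\xi\in L^r(0,T;L^4)$ whenever
$\theta>\alpha-\frac14+\frac1r$. We can choose such a $\theta$ in
$[0,\frac12-\frac2r)$, and then take $\ell=r/2$ and $b=2\theta$.
\end{proof}

\subsection{The control-to-state operator $\cS$}

Let $g_0$ solve the heat equation with data $(d_0,h_0)$. By (A3) and
\cite[Chapter 4]{LM},
\[
g_0\in H^{2,1}(Q):=L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
In particular, $g_0\in\cG$ and $\nabla g_0\in L^4(Q)$. From now on
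$y_0=(e^{-tA}v_0,0)\in\cE$.

\begin{definition}
Assume \eqref{R}. For $h=h_0+\xi$ with $\xi\in\cU^{s,p}$, let $g=g_0+\cP\xi$,
let $y$ solve \eqref{mild}, and set $\cS(h)=y+g$.
\end{definition}

If $\xi\in\cU^{3/2,2}$, then $g\in H^{2,1}(Q)$. Hence $\cN(y+g)\in L^2(Q)$ and
$y\in\cE$, so $\cS(h)$ is the usual finite energy solution. This case contains
all controls of \cite{CRW}. For general $\xi$, Theorem \ref{wp} shows that
$\cS(h)$ is the limit of the finite energy solutions along any smooth
approximation of $\xi$ in $\cU^{3/q,q}$.

If \eqref{RT} holds, put $Y_*=Y\cap Z$ and
$\cW_*=\{y\in\cW:v\in C([0,T];\bH)\}$. Otherwise put $Y_*=Y$ and $\cW_*=\cW$.
Lemmas \ref{lin} and \ref{expo}, with the argument that gave \eqref{prod},
show that
\begin{equation}\label{star}
\begin{split}
&(y,\xi)\mapsto\cN(y+g_0+\cP\xi)\ \text{ is a continuous polynomial from }
\cW\times\cU^{s,p}\text{ to }Y_*,\\
&\cK:Y_*\to\cW_*\ \text{ is bounded}.
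\end{split}
\end{equation}
In particular $y\in\cW_*$. So $\cJ$ is well defined under the following
assumption.
\begin{itemize}
\item[(A4)] Condition \eqref{R} holds, and \eqref{RT} holds if $\beta_3>0$.
\end{itemize}

\subsection{The existence of an optimal boundary control}

\begin{theorem}\label{exist}
Assume (A1)--(A4). If $\Uad-h_0$ is nonempty, bounded in $\cU^{s,p}$ and closed
in $L^2(\Sigma)$, then (\textbf{CP}) has a solution.
\end{theorem}

\begin{proof}
Let $h_0+\xi_n$ be a minimizing sequence, with states $y_n+g_n$. Along a
subsequence, $\xi_n\to\xi$ in $L^{24}(\Sigma)$, and $h=h_0+\xi\in\Uad$. By
Lemma \ref{lift}, $g_n\to g=g_0+\cP\xi$ in $C([0,T];L^8)$ and
$\nabla g_n\to\nabla g$ a.e.

By Theorem \ref{wp} and \eqref{star}, $G_n=\cN(y_n+g_n)$ is bounded in the
reflexive space $Y_*$. We may assume that $G_n\rightharpoonup G$, so that
$y_n\rightharpoonup y=y_0+\cK G$ in $\cW_*$. By Lemma \ref{lin}(iii), we may
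also assume that $v_n$, $e_n$ and $\nabla e_n$ converge a.e. Then
$G_n\to\cN(y+g)$ a.e., and this limit must equal $G$. Thus $y+g=\cS(h)$. Weak
lower semicontinuity of the norms gives $\cJ(h)\le\liminf\cJ(h_0+\xi_n)$.
\end{proof}

\section{Differentiability of the Control-to-State Operator $\cS$}\label{sec4}

Let $(v,d)=\cS(h)$ and $M=\cN'(v,d)$. Explicitly, $M(\omega,\phi)=(F,R)$ with
\[
F=v\otimes\omega+\omega\otimes v+\nabla d\odot\nabla\phi
+\nabla\phi\odot\nabla d,\qquad
R=v\cdot\nabla\phi+\omega\cdot\nabla d+f'(d)\phi .
\]
The linearized system, with boundary values $(0,\xi)$ and zero initial values,
is
\begin{equation}\label{linearized}
(\omega,\phi)=z+\cP\xi,\qquad (I-\cK M)z=\cK M(0,\cP\xi).
\end{equation}
By Lemma \ref{volt}, it has exactly one solution with $z\in\cW$.

\begin{theorem}\label{analytic}
Assume (A3) and \eqref{R}. Then $\cS$ is real analytic from $h_0+\cU^{s,p}$ to
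$L^4(Q)\times C([0,T];L^2)$, and $\cS'(h)\xi$ is the solution of
\eqref{linearized}. Under \eqref{RT}, $\cS$ is also real analytic into
$C([0,T];\bH\times L^2)$. For $(s,p)=(\frac32,2)$, it is real analytic into
$[L^2(0,T;\bV)\cap H^1(0,T;\bV')]\times H^{2,1}(Q)$.
\end{theorem}

\begin{proof}
The map $(y,\xi)\mapsto y-y_0-\cK\cN(y+g_0+\cP\xi)$ is a continuous polynomial
into $\cW$, and its derivative in $y$ is the isomorphism $I-\cK M$. By the
analytic implicit function theorem and uniqueness, $\xi\mapsto y$ is analytic
into $\cW$, with derivative $z$. Inserting $y$ in the right-hand side of
\eqref{mild} and using \eqref{star}, we get analyticity into $\cW_*$. For
$(s,p)=(\frac32,2)$, the polynomial $\cN$ takes values in $L^2(Q)$, and the
same argument gives analyticity into $\cE$. It remains to add the bounded
affine map $\xi\mapsto g_0+\cP\xi$.
\end{proof}

\section{The First-order Necessary Optimality Condition}\label{sec5}

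Keep the notation of Section \ref{sec4}, and set
\begin{align*}
L(\omega,\phi)={}&\beta_1\int_Q(v-v_Q)\cdot\omega
+\beta_2\int_Q(d-d_Q)\cdot\phi\\
&+\beta_3\int_\Omega(v(T)-v_\Omega)\cdot\omega(T)
+\beta_4\int_\Omega(d(T)-d_\Omega)\cdot\phi(T).
\end{align*}
With $\mathbb T_{kj}=\sum_i\p_id_k(\p_i\bp_j+\p_j\bp_i)$, the adjoint system of
\cite{CRW} is
\begin{equation}\label{adj}
\begin{split}
&-\p_t\bp-\Delta\bp+\nabla\pi-v\cdot\nabla\bp+(\nabla v)^\tr\bp
+(\nabla d)^\tr\bq=\beta_1(v-v_Q),\qquad\nabla\cdot\bp=0,\\
&-\p_t\bq-\Delta\bq-v\cdot\nabla\bq+f'(d)\bq+\nabla\cdot\mathbb T
=\beta_2(d-d_Q),\\
&(\bp,\bq)|_\Sigma=0,\qquad\bp(T)=\beta_3(v(T)-v_\Omega),\qquad
\bq(T)=\beta_4(d(T)-d_\Omega).
\end{split}
\end{equation}
We understand it by transposition. For $z=(\omega,\psi)\in\cE$ and
$Mz=(F,R)$, let
\[
\cL_Mz=(\p_t\omega+A\omega+\nabla\cdot F,\ \p_t\psi-\Delta\psi+R).
\]
A solution of \eqref{adj} is a pair $(\bp,\bq)\in L^2(0,T;\bV)\times L^2(Q)$
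such that $\langle\cL_Mz,(\bp,\bq)\rangle=L(z)$ for all $z\in\cE_0$. Given a
solution, put
\begin{equation}\label{q1}
\Lambda(F,R)=\int_Q(F:\nabla\bp-R\cdot\bq),\qquad
\langle\bq_1,\xi\rangle=L(0,\cP\xi)+\Lambda\big(M(0,\cP\xi)\big).
\end{equation}
If all functions are smooth, we can multiply the second equation of
\eqref{adj} by $\cP\xi$ and integrate by parts. This gives
$\bq_1=\mathbb T\mathbf n-\p_{\mathbf n}\bq$, where $\mathbf n$ is the outer
normal. So \eqref{q1} is the weak form of the boundary multiplier of
\cite{CRW}.

\begin{theorem}\label{foc}
Assume (A1)--(A4). For every $h\in h_0+\cU^{s,p}$, the adjoint system has a
unique solution, $\bq_1$ belongs to $(\cU^{s,p})'$, and
\[
\cJ'(h)\xi=\gamma\int_\Sigma h\cdot\xi+\langle\bq_1,\xi\rangle .
\]
In particular, if $\Uad\subset h_0+\cU^{s,p}$ is convex and $h$ is locally
optimal, then
\begin{equation}\label{VI}
\gamma\int_\Sigma h\cdot(\tilde h-h)+\langle\bq_1,\tilde h-h\rangle\ge0
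\qquad\text{for all }\tilde h\in\Uad .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{volt}, $\cL_M=\cL_0(I-\cK M)$ is an isomorphism from $\cE_0$ onto
$L^2(0,T;\bV')\times L^2(Q)$. Since $L$ is bounded on $\cE_0$, the adjoint
state exists and is unique.

For $G\in Y_*$ let $z_G=(I-\cK M)^{-1}\cK G$. Since $z_G=\cK(Mz_G+G)$,
property \eqref{star} gives $|L(z_G)|\le C\|G\|_{Y_*}$. If
$G=(F,R)\in L^2(Q)$, then $\cL_Mz_G=(-\nabla\cdot F,-R)$, and so
$L(z_G)=\Lambda(G)$.

For general $G\in Y_*$, the truncations $G\mathbf 1_{\{|G|\le k\}}$ converge to
$G$ in $Y_*$. We apply the bound to these truncations, with the signs of their
components changed pointwise so that all integrands are nonnegative. It
follows that the integral $\Lambda(G)$ converges absolutely. By dominated
convergence, $L(z_G)=\Lambda(G)$ on all of $Y_*$.

Now take $G=M(0,\cP\xi)$. Theorem \ref{analytic} gives
$L(\cS'(h)\xi)=\langle\bq_1,\xi\rangle$. The chain rule yields the formula for
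$\cJ'$, and convexity yields \eqref{VI}.
\end{proof}

\section{Sharpness of the Regularity Conditions}\label{sec6}

Let $\cU^\infty$ be the space of smooth functions on $\Gamma\times(-\infty,T]$
that vanish for $t\le0$. For $\xi\in\cU^\infty$, let $v^\xi$ be the velocity of
the finite energy solution $\cS(h_0+\xi)$. The results of this section involve
only such controls. They do not depend on how states are defined for rough
ones.

\begin{theorem}\label{sharp}
Assume (A3), and equip $\cU^\infty$ with the norm $\|\cdot\|_{s,p}$, where
$s\ge0$ and $1<p\le\infty$. The map $\xi\mapsto v^\xi$ is continuous at $0$
with values in $L^4(Q)$ if and only if \eqref{R} holds. It is continuous at $0$
with values in $C([0,T];\bH)$ if and only if \eqref{RT} holds.
\end{theorem}

The proof rests on two constructions.

\subsection{Oscillating controls produce slip}

\begin{theorem}\label{slip}
Assume (A3). Let $\Gamma_0$ be a component of $\Gamma$, with unit tangent field
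$\bt$, and let $\vartheta\in C^\infty([0,T])$ vanish near $0$. There are
$\xi_n\in\cU^\infty$ such that
\[
\|\xi_n\|_{1/2,p}\to0\ \text{ for all }p\in(2,\infty],\qquad
v^{\xi_n}\to v_\infty\ \text{ in }L^4(Q),
\]
where $v_\infty\in L^2(0,T;H^1)$ and $v_\infty=\vartheta^2\bt$ on
$\Gamma_0\times(0,T)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The controls.} In a collar of $\Gamma_0$ we use the coordinates
$(\sigma,\rho)$, where $\sigma$ is arc length on $\Gamma_0$ in the direction
$\bt$. We write $\nu=\nabla\rho$. Let $\zeta(\rho)$ be a cutoff that is
supported in the collar and equals $1$ near $\Gamma_0$. Identify the first two
components of the director with a complex number. For large $n$ and
$k_j=2\pi n^j/|\Gamma_0|$, define
\begin{gather*}
\mathsf w_k=\exp\big(ik(\sigma+\rho)-\sqrt2\,k\rho-i\sqrt8\,k^2t\big),\\
\tilde\chi_n=8^{1/4}n^{-1/2}\,\vartheta(t)\zeta(\rho)
\sum_{j=1}^nk_j^{-1/2}\mathsf w_{k_j},\qquad
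\xi_n=\tilde\chi_n|_\Sigma,\qquad\chi_n=\cP\xi_n .
\end{gather*}
Clearly $\xi_n\to0$ uniformly. Moreover,
$|\xi_n(\mathsf x)-\xi_n(\mathsf x')|\le CD^{1/2}\omega_n(D)$, where
\[
\omega_n(D)=n^{-1/2}\sum_{j=1}^n\min\{(k_jD)^{1/2},(k_jD)^{-1/2}\}.
\]
We have $\sup\omega_n\le Cn^{-1/2}$ and
$\int_0^\infty\omega_n\,dD/D=4n^{1/2}$. Hence \eqref{norm} gives
$\|\xi_n\|_{1/2,p}\le Cn^{1/p-1/2}$. In particular, by Lemma \ref{lift},
$\chi_n\to0$ in the space
\[
\cG_6=\{\chi\in C([0,T];L^8):\nabla\chi\in X_6\}.
\]

\emph{Step 2. The quadratic response.} We claim that
$u_n=\cK_1(\nabla\chi_n\odot\nabla\chi_n)$ converges in $L^4(Q)$ to the smooth
solution $u_\infty$ of the unforced Stokes system with zero initial value and
with boundary value $\vartheta^2\bt$ on $\Gamma_0$ and $0$ elsewhere.

We have $(\p_t-\p_\sigma^2-\p_\rho^2)\mathsf w_k=0$. In the collar,
$\Delta=\p_\rho^2+(1+O(\rho))\p_\sigma^2$ up to first-order terms. Therefore
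\[
|\nabla\tilde\chi_n|+|(\p_t-\Delta)\tilde\chi_n|\le Cb_n(\rho),\qquad
b_n(\rho):=n^{-1/2}\sum_{j=1}^nk_j^{1/2}e^{-k_j\rho}\le C(n\rho)^{-1/2}.
\]
Since $\rho^{-1/2}\in Y_{8/3}$, Lemma \ref{lin}(i) gives
$\nabla(\chi_n-\tilde\chi_n)\to0$ in $X_4$. Put
$F_n=\nabla\tilde\chi_n\odot\nabla\tilde\chi_n$. Then
$F_n-\nabla\chi_n\odot\nabla\chi_n\to0$ in $Y_2+Y_{12/5}$, so it suffices to
prove the claim for $\cK_1F_n$.

Note that $\int_0^\infty b_n^2\,d\rho\le C$. The products of distinct
frequencies in $F_n(t)$ have total $L^1(\Omega)$ norm at most
\[
\frac Cn\sum_{i\ne j}\frac{(k_ik_j)^{1/2}}{k_i+k_j}\le Cn^{-1/2}.
\]
Where $\zeta=1$, the remaining terms equal
\[
\frac{\vartheta^2}n\sum_{j=1}^n\sqrt8\,k_je^{-\sqrt8k_j\rho}
\big(\bt\otimes\bt+3\nu\otimes\nu+\bt\otimes\nu+\nu\otimes\bt+O(\rho)\big),
\]
and elsewhere they tend to zero uniformly. Let
$\varphi\in C^1(\overline\Omega)$ be solenoidal and vanish on $\Gamma$. On
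$\Gamma_0$ we have $\nabla\varphi=\p_\rho\varphi\otimes\nu$ and
$\nu\cdot\p_\rho\varphi=0$. Hence
\begin{equation}\label{stress}
\int_\Omega F_n(t):\nabla\varphi\ \longrightarrow\
\vartheta(t)^2\int_{\Gamma_0}\bt\cdot\p_\rho\varphi .
\end{equation}

For $\tau>0$, the operator $\cT(\tau)=\nabla e^{-\tau A}\mathbb P$ is compact
from $L^{4/3}$ to $C(\overline\Omega)$, by \eqref{sg} with $m=4$. Since
$F_n(t)$ is bounded in $L^1$, \eqref{stress} shows that $\cT(\tau)^*F_n(t)$
converges strongly in $L^4(\Omega)$. Next, apply \eqref{trace} to
$|\cT(\tau)z|^{4/3}$ and use \eqref{sg}. This gives
\[
\Big|\int_\Omega F_n(t):\cT(\tau)z\Big|
\le C\|\cT(\tau)z\|_{4/3}^{1/4}\|\cT(\tau)z\|_{W^{1,4/3}}^{3/4}
\le C\tau^{-7/8}\|z\|_{4/3}.
\]
By dominated convergence, $\cK_1F_n$ has a limit $u$ in $L^4(Q)$.

Let $A\varphi=\lambda\varphi$. By \eqref{stress}, the function
$c(t)=\int_\Omega u(t)\cdot\varphi$ satisfies
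\[
c'+\lambda c=\vartheta^2\int_{\Gamma_0}\bt\cdot\p_\rho\varphi,\qquad c(0)=0.
\]
Green's formula gives the same equation for
$\int_\Omega u_\infty\cdot\varphi$. Both $u$ and $u_\infty$ take values in
$\bH$, where the eigenfunctions are complete. Hence $u=u_\infty$.

\emph{Step 3. The nonlinear problem.} For $y\in\cW$,
$u\in L^4(0,T;L^4\cap\bH)$ and $\chi\in\cG_6$, let
\[
\Psi(y,u,\chi)=y-y_0-(u,0)
-\cK\big[\cN(y+g_0+\chi)-(\nabla\chi\odot\nabla\chi,0)\big].
\]
No term in the bracket contains $\nabla\chi$ twice, so the bracket lies in
$Y_2+Y_{12/5}$. Thus $\Psi$ is a continuous polynomial into $\cW$.

Theorem \ref{wp} provides $y_\infty=(v_\infty,e_\infty)$ with
$\Psi(y_\infty,u_\infty,0)=0$, and $\p_y\Psi$ is invertible there by Lemma
\ref{volt}. The implicit function theorem gives $y_n\to y_\infty$ in $\cW$ with
$\Psi(y_n,u_n,\chi_n)=0$. This is equation \eqref{mild} for the control
$h_0+\xi_n$, so by uniqueness $v^{\xi_n}\to v_\infty$. Finally,
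\[
y_\infty-(u_\infty,0)=y_0+\cK\cN(y_\infty+g_0)\in\cE,
\]
so $v_\infty\in L^2(0,T;H^1)$ has the same trace as $u_\infty$.
\end{proof}

\begin{corollary}\label{nonex}
Let $v_0=0$, $d_0=0$, $h_0=0$, $\beta_1,\gamma>0$ and
$\beta_2=\beta_3=\beta_4=0$. There is a target $v_Q$ for which (\textbf{CP})
has no solution whenever $\Uad$ is a ball centred at $0$ in $\cU^{s,p}$, with
$s<\frac12$, or with $s=\frac12$ and $p>2$. This includes
$\Uad=\{h:|h|\le1\text{ a.e.}\}$.
\end{corollary}

\begin{proof}
Take $v_Q=v_\infty$ with $\vartheta\not\equiv0$. The controls $\xi_n$ are
admissible for large $n$, and $\cJ(\xi_n)\to0$. A minimizer would have zero
cost, hence $h=0$ and $v=v_Q\ne0$. But the state of $h=0$ is zero.
\end{proof}

\subsection{Concentrating controls}

\begin{theorem}\label{conc}
Assume (A3) and $p<\infty$. Suppose that $sp<3$, or that $4<p<8$ and
$s\le\frac14+\frac2p$. Then there are $\xi_n\in\cU^\infty$ with
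$\|\xi_n\|_{s,p}\to0$ and
\[
\liminf_{n\to\infty}\|v^{\xi_n}(T)-v^0(T)\|_2>0 .
\]
If $sp<3$, there is also a sequence with $\|\xi_n\|_{s,p}\to0$ and
$\liminf\|v^{\xi_n}-v^0\|_{L^4(Q)}>0$.
\end{theorem}

\begin{proof}
We perturb only the first component of the director.

\emph{Step 1. Building blocks.} Let $\mathsf G$ be the heat kernel of
$\mathbb R^2$ with pole $(0,-1)$, extended by zero for $t\le0$, and let
$B=\p_1\mathsf G$. A direct computation gives
\[
\operatorname{curl}\nabla\cdot(\nabla B\otimes\nabla B)
=\p_1\Delta B\,\p_2B-\p_2\Delta B\,\p_1B
=-\frac{x_1(x_2+1)}{8t^4}\,\mathsf G^2 .
\]
Hence there is a solenoidal field $\varphi\in C_c^\infty((1,2)^2\times(0,1))$
with $\iint\nabla B\otimes\nabla B:\nabla\varphi=1$.

Let $\Lambda_0$ be a large constant. For large $\lambda$ and
$1\le m\le c_0\lambda$, with $c_0=c_0(\Lambda_0,\Omega)>0$, choose points
$\bar x_1,\dots,\bar x_m\in\Gamma$ at mutual distances at least
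$\Lambda_0/\lambda$. Let $O_i$ be the rotation that takes the inner normal at
$\bar x_i$ to $(0,1)$. Put
\begin{gather*}
\Theta_i(x,t)=\big(\lambda O_i(x-\bar x_i),\ 1+\lambda^2(t-T)\big),\\
\chi=m^{-1/4}\sum_{i=1}^mB\circ\Theta_i,\qquad
\Phi=m^{-1/2}\lambda\sum_{i=1}^mO_i^\tr\varphi\circ\Theta_i .
\end{gather*}
For large $\lambda$, each rescaled domain $\lambda O_i(\Omega-\bar x_i)$
contains $[1,2]^2$ and has distance at least $\frac12$ from the pole. So $\Phi$
is supported in $Q$. The function $\chi$ is smooth and caloric in
$\overline Q$ and vanishes for $t\le T-\lambda^{-2}$. Thus $\chi=\cP\xi$ with
$\xi=\chi|_\Sigma\in\cU^\infty$.

On $\overline Q$ we have
$|\p_t^j\nabla^k(B\circ\Theta_i)|\le C_{jk}\lambda^{2j+k}
e^{-\lambda|x-\bar x_i|}$. The sum $\sum_ie^{-\lambda|x-\bar x_i|}$ is bounded.
Its integral is at most $Cm\lambda^{-2}$ over $\Omega$ and at most
$Cm\lambda^{-1}$ over $\Gamma$. With interpolation, this yields
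\begin{equation}\label{block}
|\chi|\le Cm^{-1/4},\qquad\|\nabla\chi\|_{L^4(Q)}\le C,\qquad
\|\xi\|_{s,p}\le Cm^{\frac1p-\frac14}\lambda^{s-\frac3p}.
\end{equation}

The summands of $\Phi$ have disjoint supports. On the $i$-th support,
$\sum_{k\ne i}|\nabla(B\circ\Theta_k)|\le C\lambda e^{-\Lambda_0/2}$. Hence,
once $\Lambda_0$ is fixed large enough, $u=\cK_1(\nabla\chi\odot\nabla\chi)$
satisfies
\[
-\int_Qu\cdot(\p_t\Phi+\Delta\Phi)
=\int_Q\nabla\chi\odot\nabla\chi:\nabla\Phi\ge\frac12 .
\]
The function $\p_t\Phi+\Delta\Phi$ is bounded in $L^1(0,T;L^2)$, uniformly in
$m$ and $\lambda$. For $m=1$ it is also bounded in $L^{4/3}(Q)$. Therefore
\begin{equation}\label{lower}
\max_{t\le T}\|u(t)\|_2\ge c>0,\qquad\text{and}\qquad
\|u\|_{L^4(Q)}\ge c\ \text{ if }m=1.
\end{equation}
For the assertion about $v(T)$, we delay $\chi$ in time so that the maximum is
attained at $T$. This preserves \eqref{block}.

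\emph{Step 2. The sequence.} We construct $\xi_n\in\cU^\infty$ such that, with
$\chi_n=\cP\xi_n$ and $u_n=\cK_1(\nabla\chi_n\odot\nabla\chi_n)$,
\begin{equation}\label{seq}
\begin{gathered}
\|\xi_n\|_{s,p}\to0,\qquad
\|\chi_n\|_{L^\infty(Q)}+\|\nabla\chi_n\|_{L^4(Q)}\le C,\\
\|u_n(T)\|_2\ge c,\qquad
\chi_n=0\ \text{ for }t\le T-\tau_n,\ \text{ where }\tau_n\to0.
\end{gathered}
\end{equation}
If $sp<3$, we take $m=1$ and $\lambda\to\infty$.

In the other case we may assume $s=\frac14+\frac2p$. Denote by
$\xi^\lambda,\chi^\lambda,u^\lambda$ the blocks with
$m=\lfloor c_0\lambda\rfloor$. By \eqref{block}, $\|\xi^\lambda\|_{s,p}\le C$.
As $\lambda\to\infty$, the functions $\xi^\lambda$ and $\nabla\chi^\lambda$
tend to zero a.e. Since their time supports shrink, we also have
$u^\lambda(T)\rightharpoonup0$ in $\bH$, and $a\nabla\chi^\lambda\to0$ in
$L^2(Q)$ for each fixed $a\in L^4(Q)$.

Recall the Brezis--Lieb lemma \cite{BL}: if $\psi_k$ is bounded in $L^r$,
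$r<\infty$, and tends to zero a.e., then
$\|\psi+\psi_k\|^r=\|\psi\|^r+\|\psi_k\|^r+o(1)$ for $\psi\in L^r$. We apply it
in $L^4(Q)$ and to the integrals in \eqref{norm}. Given $n$, we can then choose
$\lambda_1,\dots,\lambda_n\ge n^4$ successively so that
\begin{gather*}
\Big\|\sum_j\xi^{\lambda_j}\Big\|_{s,p}^p
+\Big\|\sum_j\nabla\chi^{\lambda_j}\Big\|_{L^4(Q)}^4\le Cn,\\
\big\||\nabla\chi^{\lambda_i}||\nabla\chi^{\lambda_j}|\big\|_{L^2(Q)}
+\Big|\int_\Omega u^{\lambda_i}(T)\cdot u^{\lambda_j}(T)\Big|\le n^{-2}
\qquad(i\ne j).
\end{gather*}
Let $\xi_n=n^{-1/4}\sum_j\xi^{\lambda_j}$. Then
$\|\xi_n\|_{s,p}\le Cn^{1/p-1/4}\to0$. Moreover,
$u_n(T)=n^{-1/2}\sum_ju^{\lambda_j}(T)+o(1)$ in $\bH$, and the summands are
almost orthogonal. This proves \eqref{seq}.

\emph{Step 3. The nonlinear problem.} Let $0<\eps\le1$, and write
$\cS(h_0)=(v^0,d^0)$ and
\[
\cS(h_0+\eps\xi_n)=(v_n,d_n)=(v^0,d^0+\eps\chi_n)+z_n .
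\]
Theorem \ref{wp} with $q=4$ gives $\|z_n\|_\cW\le C\eps$. By uniqueness,
$z_n=0$ for $t\le T-\tau_n$. Subtracting the two state equations, we get
$z_n=\eps^2(u_n,0)+\cK G_n$ with
\[
|G_n|\le C\big(\eps|\nabla\chi_n|+[z_n]\big)[z_n]
+C\big(|v^0|+|\nabla d^0|\big)\big(|\nabla\chi_n|+[z_n]\big)
+|f(d_n)-f(d^0)| .
\]
The last two terms vanish for $t\le T-\tau_n$. They tend to zero in $L^2(Q)$,
because $v^0,\nabla d^0\in L^4(Q)$ and $f(d_n)$ is bounded in $L^{8/3}(Q)$.
Hence
\[
\|G_n\|_{L^2(Q)}\le C\eps\|z_n\|_\cW+o(1).
\]
This gives first $\|z_n\|_\cW\le C\eps^2+o(1)$, and then
$\|\cK G_n\|_\cE\le C\eps^3+o(1)$. Consequently,
\[
\|v_n(T)-v^0(T)\|_2\ge c\eps^2-C\eps^3-o(1).
\]
For a small fixed $\eps$, the sequence $\eps\xi_n$ has the required property.
The assertion in $L^4(Q)$ follows in the same way from the second inequality
in \eqref{lower}, using the undelayed blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
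Sufficiency is contained in Theorem \ref{analytic}. If $s\le\frac12$ and
$p>2$, Theorem \ref{slip} excludes continuity even into $L^2(Q)$, since $v^0$
vanishes on $\Sigma$. Every other pair violating \eqref{R} has $p<\infty$ and
$sp<3$. A pair that satisfies \eqref{R} but not \eqref{RT} has $4<p<8$ and
$s\le\frac14+\frac2p$. Theorem \ref{conc} covers both of these cases.
\end{proof}

\section{Controls with Jumps in Space}\label{sec7}

The controls of Theorem \ref{slip} oscillate in both space and time. If the
oscillation in time is restricted, no spatial smoothness is needed. Let
\[
\cV=\{\xi\in L^\infty(\Sigma)\cap H^1(0,T;H^{-1/2}(\Gamma)):\ \xi(0)=0\}.
\]
This space contains all finite sums $\sum_ia_i(t)\mathbf 1_{\Gamma_i}(x)$ with
measurable $\Gamma_i\subset\Gamma$, $a_i\in H^1(0,T)$ and $a_i(0)=0$.

We use the harmonic lifting, as is done for smoother data in
\cite{Bo,CGM,CRW}. Let $\eta(t)$ be the harmonic extension of $\xi(t)$. The
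maximum principle, interior estimates and \cite[Chapter 2]{LM} give
\begin{equation}\label{harm}
\|\eta\|_{L^\infty(Q)}+\|\rho\nabla\eta\|_{L^\infty(Q)}
+\|\p_t\eta\|_{L^2(Q)}\le C\|\xi\|_\cV .
\end{equation}
A \emph{state} for the control $h_0+\xi$ is now a distributional solution
$(v,d)=y+g_0+\eta$ of \eqref{e1}--\eqref{e2} with $y\in y_0+\cE_0$.

\begin{theorem}\label{jump}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] Every control in $h_0+\cV$ has a unique state. The map
$\xi\mapsto y$ is real analytic from $\cV$ to $\cE$ and bounded on bounded
sets.
\item[(ii)] If $\Uad-h_0$ is nonempty, convex, bounded in $\cV$ and closed in
$L^2(\Sigma)$, then (\textbf{CP}) has a solution.
\item[(iii)] Every such solution has a unique adjoint state $(\bp,\bq)$, in the
sense of transposition, and satisfies \eqref{VI} with
\[
\langle\bq_1,\xi'\rangle=L(0,\eta')
-\int_Q\Big[(\bp\cdot\nabla\eta')\cdot\Delta d
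+\big(\p_t\eta'+v\cdot\nabla\eta'+f'(d)\eta'\big)\cdot\bq\Big],
\]
where $\eta'$ is the harmonic extension of $\xi'\in\cV$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $\cC_\eta(\omega,\psi)=((\nabla\eta)^\tr\Delta\psi,\
\omega\cdot\nabla\eta)$. By \eqref{harm} and Hardy's inequality,
\begin{equation}\label{hardy}
\|\omega\cdot\nabla\eta\|_2\le C\|\xi\|_\cV\|\nabla\omega\|_2
\qquad(\omega\in\bV).
\end{equation}
So $\cC_\eta$ is bounded from $\cE$ to $L^2(0,T;\bV')\times L^2(Q)$. Write
$y=(v,e)$ and $\hat d=e+g_0$. Since $\Delta\eta=0$, the state equations are
equivalent to
\begin{equation}\label{eqV}
\cL_0y+\cC_\eta y+
\begin{pmatrix}
\nabla\cdot(v\otimes v+\nabla\hat d\odot\nabla\hat d)
+(\nabla\eta)^\tr\Delta g_0\\
v\cdot\nabla\hat d+f(\hat d+\eta)+\p_t\eta
\end{pmatrix}=0 .
\end{equation}
The left-hand side is a continuous polynomial from
$\cE\times H^{2,1}(Q)\times\cV$ to $L^2(0,T;\bV')\times L^2(Q)$. Its derivative
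in $y$ has the form $\cL_M+\cC_\eta$, where the multiplier $M$ has coefficients
in $L^4(Q)$.

Every operator of this form is an isomorphism from $\cE_0$ onto
$L^2(0,T;\bV')\times L^2(Q)$. To see this, test
$(\cL_{\theta M}+\theta\cC_\eta)(\omega,\psi)$, $0\le\theta\le1$, with
$(\omega,-\Delta\psi)$. The contribution of $\cC_\eta$ vanishes. Lemma
\ref{lin}(iv) with $q=4$ and Gronwall's lemma give the energy bound, and the
equations then bound the time derivatives. The constants depend only on
$\|M\|_{L^4(Q)}$ and $\|\xi\|_\cV$, so the method of continuity applies. This
replaces Lemma \ref{volt}.

For the a priori bound, write $y=y_0+z$ with $z=(w,\phi)$. Then $z$ solves
\eqref{rem} with $\cC_\eta z$ added on the left. The source $G$ obeys a bound of
the same form as before, with $a\in L^4(Q)$ and $b\in L^2(Q)$. Indeed, by
\eqref{harm} and \eqref{hardy}, $(\nabla\eta)^\tr\Delta g_0$ is the divergence
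of an $L^2(Q)$ tensor, and $e^{-tA}v_0\cdot\nabla\eta+\p_t\eta\in L^2(Q)$. The
only new term in \eqref{en} is
\[
\delta\Big|\int_\Omega(w\cdot\nabla\eta)\cdot|\phi|^2\phi\Big|
\le C\delta\|\xi\|_\cV\|\nabla w\|_2\|\phi\|_6^3
\le C\delta^{1/2}\|\xi\|_\cV\,\cD .
\]
It is at most $\frac14\cD$ if $\delta$ is small in terms of $\|\xi\|_\cV$. Thus
Step 1 of Theorem \ref{wp}, together with \eqref{eqV}, bounds $\|y\|_\cE$.
Steps 2 and 3, with data $(\theta v_0,\theta g_0,\theta\xi)$, give uniqueness
and existence. The implicit function theorem gives analyticity.

(ii) By the Arzel\`a--Ascoli theorem, a minimizing sequence $\xi_n$ has a
subsequence that converges in $C([0,T];H^{-1/2}(\Gamma))$ and weakly in
$L^2(\Sigma)$. The limit is admissible. Then $\eta_n\to\eta$ in
$C([0,T];L^2)$, and $\nabla\eta_n\to\nabla\eta$ uniformly away from $\Gamma$.
By (i) and the Aubin--Lions lemma, we may assume that $y_n\to y$ weakly in
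$\cE$ and strongly in $L^2(0,T;L^2\times H^1)$. Hence
\eqref{e1}--\eqref{e2} pass to the limit in distributions, and weak lower
semicontinuity concludes the argument.

(iii) The adjoint state is the unique solution of
$(\cL_M+\cC_\eta)^*(\bp,\bq)=L$. Differentiating \eqref{eqV} in the direction
$\xi'$ and pairing with $(\bp,\bq)$, we obtain
$\cJ'(h)\xi'=\gamma\int_\Sigma h\cdot\xi'+\langle\bq_1,\xi'\rangle$. This gives
\eqref{VI}.
\end{proof}

Two questions are not addressed here. We do not treat controls with jumps in
time. Also, when $s>\frac12$ and (A4) fails, Theorem \ref{sharp} shows that
$\cS$ is discontinuous, but it does not exclude the existence of optimal
controls for a weaker notion of state.

\section{Appendix}

\subsection{Proof of Lemma \ref{lin}}

Let $\{\rho\le\delta_0\}$ be a collar of $\Gamma$. For
$\varphi\in W^{1,1}(\Omega)$, the trace inequality gives
\begin{equation}\label{trace}
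\sup_{0<\delta\le\delta_0}\int_{\{\rho=\delta\}}|\varphi|
\le C\|\varphi\|_{W^{1,1}} .
\end{equation}
Let $0\le\kappa<1$. Splitting $\Omega$ at
$\rho=\delta_0\|\varphi\|_1/\|\varphi\|_{W^{1,1}}$, we obtain
\begin{equation}\label{w1}
\int_\Omega\rho^{-\kappa}|\varphi|
\le C\|\varphi\|_1^{1-\kappa}\|\varphi\|_{W^{1,1}}^\kappa .
\end{equation}
With $\varphi=|W|^m$ and $\kappa=bm$, this gives
\begin{equation}\label{w2}
\|\rho^{-b}W\|_m\le C\|W\|_m^{1-b}\|W\|_{W^{1,m}}^b,\qquad0\le b<1/m.
\end{equation}

For $1<m<\infty$, the Stokes operator \cite{Gi} and the Dirichlet Laplacian
generate analytic semigroups in $L^m$, with domains contained in $W^{2,m}$. Let
$\cT(t)$ be either $\nabla e^{-tA}\mathbb P$ or
$e^{t\Delta}\operatorname{div}$. Interpolation, duality and the semigroup law
give the standard estimates
\begin{equation}\label{sg}
\|\cT(t)z\|_m+t^{1/2}\|\cT(t)z\|_{W^{1,m}}
\le Ct^{-\frac12-\frac1r+\frac1m}\|z\|_r,\qquad1<r\le m<\infty,\quad t\le T.
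\end{equation}
The same holds for $e^{t\Delta}$ without the factor $t^{-1/2}$. By \eqref{w2}
and duality,
\begin{equation}\label{dual}
\|\cT(t)^*G\|_{r'}\le Ct^{-\frac{1+b}2-\frac1r+\frac1m}\|\rho^bG\|_{m'},
\qquad0\le b<1/m.
\end{equation}
Both $\cK_1$ and $\nabla\cK_2$ are convolutions in time with kernels of the
form $\cT(t)^*$.

(i) The first claim is the classical $L^2$ theory. For the second, take
$r=\frac43$, $m=\ell'$ and $b=2-\frac4\ell$ in \eqref{dual}. The condition
$b<1/m$ is exactly $\ell<3$. We get
\[
\|\cT(t)^*G\|_4\le Ct^{-(\frac54-\frac1\ell)}\|\rho^bG\|_\ell .
\]
The Hardy--Littlewood--Sobolev inequality in time bounds $\cK_1F$ and
$\nabla\cK_2R$ in $L^4(Q)$. Similarly,
$\|e^{t\Delta}R\|_\ell\le Ct^{-b/2}\|\rho^bR\|_\ell$. Since $b\ell'<1$, this
bounds $\cK_2R$ in $L^\infty(0,T;L^2)$. Continuity in time and the boundary
condition for $\cK_2R$ follow by density.

(ii) Take $r=m=2$ in \eqref{dual}, which is allowed since $b<\frac12$. The
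function $t^{-(1+b)/2}$ belongs to $L^{\ell'}(0,T)$ exactly when
$b<1-\frac2\ell$. Continuity in time again follows by density.

(iii) The kernels $\cT(t)^*$ and $e^{t\Delta}$ are compact on $L^r$, norm
continuous for $t>0$, and of norm $O(t^{-1/2})$. They are therefore limits in
$L^1(0,T;\mathcal L(L^r))$ of step functions whose values have finite rank.
Convolution with such a step function is compact on $L^r(Q)$.

(iv) Let $m=2q/(q-2)\in(3,4]$. Then $(1-\frac4q)m=4-m\in[0,1)$. The
Gagliardo--Nirenberg inequality gives
\[
\||W|^m\|_1\le C\|W\|_2^2\|W\|_{H^1}^{m-2},\qquad
\||W|^m\|_{W^{1,1}}\le C\|W\|_{2m-2}^{m-1}\|W\|_{H^1}
\le C\|W\|_2\|W\|_{H^1}^{m-1}.
\]
By \eqref{w1},
$\int_\Omega\rho^{m-4}|W|^m\le C\|W\|_2^{m-2}\|W\|_{H^1}^2$. H\"older's
inequality with $\frac1q+\frac1m=\frac12$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lift}}

Estimates of this type are known \cite{KKW,LV}, and we include a short proof.
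The Dirichlet heat kernel $\mathsf H$ of $\Omega$ is symmetric and satisfies
$|\nabla_x\mathsf H(x,x',t)|\le Ct^{-3/2}e^{-c|x-x'|^2/t}$, see
\cite[Theorem IV.16.3]{LSU}. For large $t$ it decays exponentially, together
with its derivatives. By the semigroup law, the Poisson kernel
$K=-\p_{\mathbf n(x')}\mathsf H$ satisfies
\[
0\le K\le Ct^{-3/2}e^{-c|x-x'|^2/t},\qquad
|\nabla_xK|\le Ct^{-2}e^{-c|x-x'|^2/t}\le C(|x-x'|+\sqrt t)^{-4}.
\]
Moreover, $\int_0^\infty\!\int_\Gamma K\,dS(x')\,dt=1$.

The pointwise bound on $\nabla\cP\xi$ is immediate. Jensen's and H\"older's
inequalities give
\[
\|\cP\xi(t)\|_8^8\le C\int_0^t(t-\tau)^{-1/2}\|\xi(\tau)\|_{L^8(\Gamma)}^8
\,d\tau\le C\|\xi\|_{L^{24}(\Sigma)}^8 ,
\]
and continuity in time follows by density.

For the weighted estimate, it suffices to consider the collar. Let $\bar x$ be
the projection of $x$ onto $\Gamma$, and let $\mathsf x=(\bar x,t)$. Since
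$\nabla_xK$ has integral zero,
\[
|\nabla\cP\xi(x,t)|\le C\int
\frac{|\xi(\mathsf x')-\xi(\mathsf x)|}{(\rho+D)^4}\,d\mathsf x' .
\]
We have $\int(\rho+D)^{-3-\eps}d\mathsf x'\le C_\eps\rho^{-\eps}$ for every
$\eps>0$. Fix $\kappa\in(0,p(1-s))$. H\"older's inequality, with
$\eps=\kappa/(p-1)$, yields
\[
|\nabla\cP\xi(x,t)|^p\le C\rho^{-\kappa}\int
\frac{|\xi(\mathsf x')-\xi(\mathsf x)|^p}{(\rho+D)^{p+3-\kappa}}
\,d\mathsf x' .
\]
Multiply by $\rho^{p(1-s)-1}$ and integrate in $\rho$ and $\mathsf x$. Since
\[
\int_0^\infty\rho^{p(1-s)-1-\kappa}(\rho+D)^{\kappa-p-3}\,d\rho=CD^{-3-sp},
\]
the claim follows from \eqref{norm}. \qed

\end{document}
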